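\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bfa}{\boldsymbol{a}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfw}{\boldsymbol{w}}
\newcommand{\bfz}{\boldsymbol{z}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\begin{document}

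\title[Generators of Fields and Well-Defined Orbits]
{Generators of Fields and Well-Defined Orbits of Groups of Birational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that any two pairs of generators of a number field, or of a finite
field, can be turned into each other by adding $\pm1$, inverting, exchanging,
and multiplying or dividing one generator by the other. The same holds for
sufficiently long tuples of generators of any finitely generated field.

As a consequence, we obtain two explicit birational maps of the plane under
which no algebraic point has a well-defined orbit. In every dimension at least
three, we answer in the negative a question of Xie on finitely generated groups
of birational maps over the algebraic closure of a finite field.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of orbits for algebraic dynamical
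systems generated by more than one rational map.

Let $V$ be an irreducible variety over an algebraically closed field $k$, and let
$$
f_1,\ldots,f_s\colon V\dashrightarrow V
$$
be dominant rational maps. A point $\bfw\in V(k)$ has a \emph{well-defined
orbit} if, for every sequence of indices $i_1,i_2,\ldots$, the recursion
\begin{equation}
\label{eq:orbit}
\bfw_0=\bfw \qquad\text{and}\qquad \bfw_n=f_{i_n}(\bfw_{n-1}),\quad n\ge1,
\end{equation}
never requires evaluating a map at one of its points of indeterminacy. This
condition removes countably many proper subvarieties from $V$, and so it is
satisfied by some point when $k$ is uncountable. Over a countable field, it is
not clear that any point is left.

For a single map, some point is always left. Over $\ov\F_p$ this follows from the
twisted Lang--Weil estimate of Hrushovski~\cite{Hru}, see also~\cite{Var}. The
case of $\ov\Q$ is due to Amerik~\cite{Ame}, and we refer
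to~\cite[Proposition~4.1]{Xie1} for general fields. The \emph{Zariski dense
orbit conjecture}~\cite{ABR,MeSc} predicts moreover that, in characteristic
zero, a map without nonconstant invariant rational functions has an orbit that
is both well-defined and dense. For uncountable fields this goes back to Amerik
and Campana~\cite{AmCa}, and the theory has been extended to semigroups by Bell,
Ghioca and Reichstein~\cite{BGR}.

Much less is known for several maps over a countable field. Xie~\cite[\S1.6]{Xie2}
has proposed a class of \emph{realisation problems}, which ask for the least
transcendence degree needed to find a point with a given generic property. Among
them is the following question: given a finitely generated group of birational
maps of a variety over $\ov\F_p$, is there an $\ov\F_p$-point at which all the
elements of some subgroup of finite index are defined? As recorded there, the
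answer is positive for cyclic groups by~\cite{Hru}, and for groups with
Kazhdan's Property~(T) by the work of Cantat and Xie~\cite{CaXi}, whose $p$-adic
method motivates the question. Here we address:
\begin{itemize}
\item this question of Xie,
\item the extension of Amerik's theorem to finitely generated groups,
\item the transcendence degree that guarantees a well-defined orbit.
\end{itemize}

In Corollary~\ref{cor:Xie} we show that Xie's question has a negative answer in
every dimension $m\ge3$. In Corollary~\ref{cor:two} we show that the theorems of
Hrushovski and Amerik on well-defined orbits already fail for two maps of the
plane. Namely, under
\begin{equation}
\label{eq:fg}
f(X,Y)=(X/Y,\,X) \qquad\text{and}\qquad g(X,Y)=(Y,\,1-X),
\end{equation}
every point with coordinates in $\ov\Q$ or in $\ov\F_p$ can be driven to a point
of indeterminacy. Finally, in Corollary~\ref{cor:threshold} we find that, in
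positive characteristic and dimension $m$, the transcendence degree required is
exactly $m-1$.

All these results come from a statement about fields. We introduce a few
elementary moves on tuples of elements of a field $L$, and prove that any two
$m$-tuples generating $L$ are connected by these moves when $m$ exceeds the
Kronecker dimension of $L$ by at least two (Theorem~\ref{thm:general}). The
proof is an induction, in which a sequence of moves is lifted from a residue
field. For number fields this requires $m\ge3$. To reach $m=2$
(Theorem~\ref{thm:pairs}), we remove the primes of bad reduction of a
zero-dimensional scheme one at a time, and then choose a projection to a line
which, modulo each prime, identifies at most two of its points.

These statements are arithmetic analogues of the theorem of Mella and
Polastri~\cite{MePo} that birational complex subvarieties of $\PP^m$ of
codimension at least two are Cremona equivalent. Like them, we exchange one
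coordinate at a time. The difference is that they use the whole Cremona group,
whereas we have a single finitely generated group with integer coefficients,
which in characteristic zero is not even allowed to divide a coordinate by $2$.
Related transitivity results, for polynomial automorphisms over finite fields,
have been obtained by Caprace and Kassabov~\cite{CaKa}.

\section{Elementary Equivalence of Generators of a Field}
\label{sec:general}

\subsection{General notation}

We write tuples in boldface, and denote by $\F$ the prime field of the field
under consideration. For a tuple $\bfa$ of elements of a field, $\Z[\bfa]$ and
$\F(\bfa)$ are the subring and the subfield generated by its coordinates, in any
characteristic. We say that $\bfa$ \emph{generates} $L$ if $\F(\bfa)=L$.

Let $L$ be a finitely generated field, of transcendence degree $r$ over $\F$. Its
\emph{Kronecker dimension} is
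$$
\delta(L)=\begin{cases} r & \text{if } \F=\F_p,\\ r+1 & \text{if } \F=\Q.\end{cases}
$$
Since $\F$ is perfect, we can write
\begin{equation}
\label{eq:t}
L=\F(t_1,\ldots,t_{r+1}),
\end{equation}
where $t_1,\ldots,t_r$ is a separating transcendence basis of $L$ over $\F$.

\subsection{Connecting the generating tuples}

\begin{definition}
\label{def:moves}
Let $L$ be a field and $m\ge1$. An \emph{elementary move} on
$\bfa=(a_1,\ldots,a_m)\in L^m$ is one of the following operations:
\begin{enumerate}
\item permuting the coordinates;
\item replacing $a_i$ by $a_i+1$ or by $a_i-1$;
\item replacing $a_i$ by $1/a_i$, provided that $a_i\ne0$;
\item replacing $a_i$ by $a_ia_j$ or by $a_i/a_j$, provided that $j\ne i$ and
$a_j\ne0$.
\end{enumerate}
Two tuples are \emph{equivalent}, written $\bfa\sim\bfb$, if a finite sequence of
elementary moves leads from $\bfa$ to $\bfb$.
\end{definition}

Each move is undone by another one, so this is an equivalence relation, and
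equivalent tuples generate the same field. Our first result says that, for long
tuples, there is no other invariant.

\begin{theorem}
\label{thm:general}
Let $L$ be a finitely generated field and $m\ge\delta(L)+2$. Then any two
$m$-tuples generating $L$ are equivalent.
\end{theorem}

In particular, with notation as in~\eqref{eq:t}, each such tuple is equivalent to
\begin{equation}
\label{eq:normal}
(t_1,\ldots,t_{r+1},0,\ldots,0),
\end{equation}
which ends with $m-r-1\ge1$ zeros.

\subsection{Preliminaries}

Given $\bfb\in L^s$ with $s\ge1$, let $M(\bfb)$ be the subgroup of $L^\times$
generated by the nonzero coordinates of all the $s$-tuples equivalent to $\bfb$,
and let $\Lambda(\bfb)$ be the subring of $L$ generated by $M(\bfb)$. Thus
$$
\Z[\bfb]\subseteq\Lambda(\bfb)\subseteq\F(\bfb).
$$
The next lemma rests on the familiar device of conjugating a translation by
multiplications, which is used for instance in~\cite{Cor}.

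\begin{lemma}
\label{lem:add}
For all $a\in L$ and $v\in\Lambda(\bfb)$ we have $(\bfb,a)\sim(\bfb,a+v)$.
\end{lemma}

\begin{proof}
If $u$ is a nonzero coordinate of a tuple $\bfb'\sim\bfb$, then
$$
(\bfb,a)\sim(\bfb',a)\sim(\bfb',u^{\pm1}a)\sim(\bfb,u^{\pm1}a).
$$
Hence $(\bfb,a)\sim(\bfb,ua)$ for all $a\in L$ and $u\in M(\bfb)$. For such $u$ we
deduce that
$$
(\bfb,a)\sim(\bfb,a/u)\sim(\bfb,a/u\pm1)\sim(\bfb,a\pm u).
$$
This suffices, as every element of $\Lambda(\bfb)$ is a sum of terms $\pm u$ with
$u\in M(\bfb)$.
\end{proof}

We need the primitive element theorem in a form that covers finite fields.

\begin{lemma}
\label{lem:primitive}
Let $E(a,b)$ be a finite separable extension of a field $E$. Then there is a
polynomial $P\in E[T]$ with $E(a+P(b))=E(a,b)$.
\end{lemma}

\begin{proof}
If $E$ is infinite, the usual proof gives $P=\lambda T$ for all but finitely many
$\lambda\in E$. Let then $E=\F_q$, $E(b)=\F_{q^e}$ and $E(a,b)=\F_{q^n}$. We look for
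$v\in\F_{q^e}=E[b]$ such that $a+v\notin\F_{q^{n/\ell}}$ for every prime $\ell\mid n$.

For a given $\ell$, the set of $v\in\F_{q^e}$ with $a+v\in\F_{q^{n/\ell}}$ is either
empty or a coset of $\F_{q^e}\cap\F_{q^{n/\ell}}$. In the second case
$\F_{q^{n/\ell}}$ does not contain $\F_{q^e}$, since otherwise it would contain both
$a$ and $b$. As $e\mid n$, this forces $\ell\mid e$, and the coset has $q^{e/\ell}$
elements. So the number of excluded values of $v$ is at most
$$
\sum_{\ell\mid e}q^{e/\ell}\le\sum_{j=1}^{e-1}q^j<q^e,
$$
and the result follows.
\end{proof}

We also recall the following standard consequence of Abhyankar's inequality.

\begin{lemma}
\label{lem:residue}
Let $L$ be a finitely generated field, $\cO\ne L$ a valuation ring of $L$, and
$\kappa$ a finitely generated subfield of its residue field. Then
$\delta(\kappa)<\delta(L)$.
\end{lemma}

\begin{proof}
Lift a transcendence basis of $\kappa$ over its prime field to $\cO$. If $L$ has
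characteristic zero and $\kappa$ has characteristic $p$, these lifts are
algebraically independent over $\Q$, because a relation with coprime integer
coefficients remains nontrivial modulo $p$. If the characteristics agree, the
lifts together with any nonzero element of the maximal ideal of $\cO$ are
algebraically independent over $\F$. The inequality follows in both cases.
\end{proof}

The inductive step is contained in the next lemma.

\begin{lemma}
\label{lem:field}
Let $d\ge0$, and assume that Theorem~\ref{thm:general} holds for all fields of
Kronecker dimension less than $d$. Let $\bfb$ be an $s$-tuple with
$\delta(\F(\bfb))\le d$ and $s\ge d+1$. Then $\Lambda(\bfb)=\F(\bfb)$.
\end{lemma}

\begin{proof}
The field of fractions of $\Lambda(\bfb)$ is $\F(\bfb)$. Suppose that
$\Lambda(\bfb)$ is not a field. Then it is contained in a valuation ring
$\cO\ne\F(\bfb)$ of $\F(\bfb)$. Since $M(\bfb)$ is a group, it consists of units of
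$\cO$. Hence every coordinate of a tuple equivalent to $\bfb$ is either zero or a
unit of $\cO$.

Let $\ov\bfb$ be the reduction of $\bfb$ modulo the maximal ideal of $\cO$, and
$\kappa$ the field that it generates. By Lemma~\ref{lem:residue} we have
$\delta(\kappa)<d$, and so $s\ge\delta(\kappa)+2\ge2$. By assumption, some sequence
of moves takes $\ov\bfb$ to a tuple as in~\eqref{eq:normal}, whose last coordinate
is zero.

An element of $\cO$ with nonzero reduction is a unit. Therefore the same sequence
of moves can be applied to $\bfb$, it stays within $\cO^s$, and it commutes with
reduction. The last coordinate of the resulting tuple is not a unit, so it is
zero. We have shown that
$$
\bfb\sim(\bfc,0)
$$
for some $(s-1)$-tuple $\bfc$. By Lemma~\ref{lem:add}, $\bfb\sim(\bfc,v)$ for every
$v\in\Z[\bfc]$. Thus $M(\bfb)$ contains all nonzero elements of $\Z[\bfc]$, and so
it equals $\F(\bfc)^\times=\F(\bfb)^\times$. This contradicts our supposition.
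\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

We use induction on $d=\delta(L)$, treating all characteristics at once. For
$d=0$ the inductive hypothesis is empty. Since $m-1\ge d+1$,
Lemmas~\ref{lem:add} and~\ref{lem:field} give
\begin{equation}
\label{eq:exchange}
(\bfb,a)\sim(\bfb,a+v)\qquad\text{for all } \bfb\in L^{m-1},\ a\in L,\ v\in\F(\bfb).
\end{equation}

Fix $t_1,\ldots,t_{r+1}$ as in~\eqref{eq:t}, and let $\bfa\in L^m$ generate $L$. We
claim that for $j=0,\ldots,r+1$ there are $c_{j+1},\ldots,c_m\in L$ with
$$
\bfa\sim(t_1,\ldots,t_j,c_{j+1},\ldots,c_m).
$$
This is clear for $j=0$. Assume that it holds for some $j\le r$. The field $L$ is
separably generated over $\F(t_1,\ldots,t_j)$, of transcendence degree
$r-j\le m-j-2$. By Mac Lane's theorem~\cite[Chapter~II, Theorem~30]{ZaSa}, any
finite set of generators of a separably generated extension contains a
separating transcendence basis. So, after permuting the $c_i$, we can assume that
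$L$ is finite and separable over
$$
E=\F(t_1,\ldots,t_j,c_{j+1},\ldots,c_{m-2}).
$$
By Lemma~\ref{lem:primitive} and~\eqref{eq:exchange}, we can add an element of
$E[c_m]$ to $c_{m-1}$ so as to have $E(c_{m-1})=L$. The first $m-1$ coordinates now
generate $L$, and~\eqref{eq:exchange} allows us to replace $c_m$ by $t_{j+1}$. A
permutation gives the claim for $j+1$.

For $j=r+1$, the first $r+1$ coordinates generate $L$, and
by~\eqref{eq:exchange} the remaining ones can be replaced by zero. Hence $\bfa$ is
equivalent to the tuple~\eqref{eq:normal}, which does not depend on $\bfa$. This
proves the theorem.

\section{Pairs of Algebraic Numbers}
\label{sec:pairs}

\subsection{Main result}

A number field has Kronecker dimension one, so Theorem~\ref{thm:general} applies
to it for $m\ge3$. We now show that two coordinates are enough.

\begin{theorem}
\label{thm:pairs}
Any two pairs generating the same number field are equivalent.
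\end{theorem}

For the field $\Q$ this follows from the Euclidean algorithm, which takes any
rational number to $0$ by adding integers and inverting. So, in the rest of this
section, $L$ is a number field of degree $n\ge2$.

We denote by $\cO_L$ its ring of integers and by $\cO_\fp$ the localisation at a
nonzero prime ideal $\fp$. An element of $L$ \emph{has a pole} at $\fp$ if it does
not lie in $\cO_\fp$. For a finite set $S$ of such primes, $\cO_S$ is the ring of
elements with no pole outside $S$.

By Lemma~\ref{lem:add}, we may add to one coordinate of a pair $(a,b)$ any
polynomial with integer coefficients in the other. We call this a
\emph{polynomial move}. It does not change the ring $\Z[a,b]$.

\subsection{Removing the primes of bad reduction}

\begin{lemma}
\label{lem:invert}
Let $(a,b)$ generate $L$ and let $N\ge1$ be an integer. Then there is a pair
$(a',b')\sim(a,b)$ with $\Z[a',b']\supseteq\Z[a,b,1/N]$.
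\end{lemma}

\begin{proof}
Set $R=\Z[a,b]$. We argue by induction on the number of primes $\fp\mid N$ with
$R\subseteq\cO_\fp$.

If there is none, then $1/N\in R$. Indeed, otherwise $N$ lies in a maximal ideal of
$R$, and the corresponding local ring is dominated by a valuation ring of $L$,
which has to be $\cO_\fp$ for some $\fp\mid N$.

Now let $\fp$ be such a prime. We apply Lemma~\ref{lem:primitive} to the reductions
of $a$ and $b$ modulo $\fp$, over the prime field. After one polynomial move, the
reduction of $b$ is a polynomial in that of $a$, and after a second one we have
$b\equiv0\pmod\fp$. Adding $1$ to $a$ and $N$ to $b$ if necessary, we can also assume
that $a\not\equiv0\pmod\fp$ and $b\ne0$. Then $(a,b)\sim(a/b,b)$. The ring
$\Z[a/b,b]$ contains $R$ but is not contained in $\cO_\fp$, so the inductive
hypothesis applies to this pair.
\end{proof}

\begin{lemma}
\label{lem:prepare}
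Every pair generating $L$ is equivalent to a pair $(a,b)$ with the following
properties:
\begin{enumerate}
\item \label{it:ring} $\Z[a,b]=\cO_S$ for a finite set $S$;
\item \label{it:primes} every prime number that ramifies in $L$ or is at most
$n^2$ is invertible in $\cO_S$;
\item \label{it:poles} $L=\Q(a)$, and $a$ has a pole at every prime in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a,b)$ generate $L$. Since $\Q[a,b]=L$, there is an integer $N\ge1$ with
$N\cO_L\subseteq\Z[a,b]$, and we take it divisible by all the primes
in~\eqref{it:primes}. By Lemma~\ref{lem:invert}, we can assume that
$\Z[a,b]\supseteq\cO_L[1/N]$. A ring between $\cO_L$ and $L$ is the intersection of
the rings $\cO_\fp$ containing it. This gives~\eqref{it:ring}
and~\eqref{it:primes}, with $S$ the set of primes at which $a$ or $b$ has a pole.

Next, we replace $a$ by $a+b^e+\lambda b$ with integers $e\ge2$ and $\lambda$. Let
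$\fp\in S$. If $b$ has no pole at $\fp$, then $a$ has one, and so does the new
element. If $b$ has a pole at $\fp$, then for large $e$ the term $b^e$ has smaller
valuation than the other two, whatever $\lambda$ is. We fix such an $e$. Since
$(a+b^e,b)$ generates $L$, the element $a+b^e+\lambda b$ generates $L$ for all but
finitely many $\lambda$, and we obtain~\eqref{it:poles}.
\end{proof}

\subsection{Collisions modulo primes}

Let $(a,b)$ and $S$ be as in Lemma~\ref{lem:prepare}. For a prime number $p$, let
$\Omega_p$ be the set of ring homomorphisms $\cO_S\to\ov\F_p$. By
Lemma~\ref{lem:prepare}\eqref{it:primes}, the ring $\cO_S/p\cO_S$ is a possibly
empty product of finite fields, and
\begin{equation}
\label{eq:Omega}
\#\Omega_p\le n, \qquad\text{with } \Omega_p=\emptyset \text{ if } p\le n^2.
\end{equation}

A \emph{collision} of $\beta\in\cO_S$ modulo $p$ is an unordered pair of distinct
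elements $\varphi,\psi\in\Omega_p$ with $\varphi(\beta)=\psi(\beta)$. We do not try
to avoid collisions altogether. Having two of them is, however, a condition of
codimension two, and as in the sieve of Ekedahl~\cite{Eke} it can be avoided at all
primes simultaneously. In our situation this has a direct proof.

\begin{lemma}
\label{lem:sieve}
There is $\beta\in b+\Z[a]$ which generates $L$, has a pole at every prime in $S$,
and has at most one collision modulo each prime number.
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_n$ be the embeddings of $L$ into its Galois closure
$\widetilde L$. For $1\le i<j\le n$, consider the $\Q$-linear map
$$
s_{i,j}\colon L\longrightarrow\widetilde L,\qquad
s_{i,j}(y)=\frac{\sigma_i(y)-\sigma_j(y)}{\sigma_i(a)-\sigma_j(a)}.
$$
These maps are pairwise distinct, by the linear independence of the $\sigma_i$. So
any two of them agree only on a proper subspace of $L$.

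Fix $e\ge n$ so large that $a^e$ has smaller valuation than $b$ at each prime in
$S$. Then every element of
$$
Y=b+a^e+\Z+\Z a+\ldots+\Z a^{n-1}
$$
has a pole at every prime in $S$. Being a translate of a lattice of full rank, $Y$
is not covered by finitely many proper subspaces. Hence we can choose $y\in Y$ such
that the numbers $s_{i,j}(y)$ are pairwise distinct. We look for $\beta$ of the form
$$
\beta=y+ta\in Y,\qquad t\in\Z.
$$

Since $\cO_S=\Z[a,y]$, an element $\varphi\in\Omega_p$ is determined by $\varphi(a)$
and $\varphi(y)$. Therefore, if $\{\varphi,\psi\}$ is a collision of $\beta$ modulo
$p$, then $\varphi(a)\ne\psi(a)$ and
\begin{equation}
\label{eq:slope}
\frac{\varphi(y)-\psi(y)}{\varphi(a)-\psi(a)}=-t \qquad\text{in } \ov\F_p.
\end{equation}
So a given pair is a collision for at most one class of $t$ modulo $p$.
By~\eqref{eq:Omega} there are fewer than $p$ pairs. Hence, for each $p$, some class
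of $t$ modulo $p$ gives no collision modulo $p$.

Let $\cP$ be a finite set of prime numbers, containing those below $S$, such that
the nonzero numbers
$$
\sigma_i(a)-\sigma_j(a) \qquad\text{and}\qquad s_{i,j}(y)-s_{i',j'}(y),
$$
with $i<j$, $i'<j'$ and $(i,j)\ne(i',j')$, are units at all the primes of
$\widetilde L$ not lying above $\cP$. By the Chinese remainder theorem, infinitely
many $t$ give no collision modulo any $p\in\cP$. We take one that differs from all
the numbers $-s_{i,j}(y)$. Then the conjugates of $\beta$ are distinct, and so
$\beta$ generates $L$.

It remains to consider $p\notin\cP$. Fix a homomorphism $\rho$ to $\ov\F_p$ from the
local ring of a prime of $\widetilde L$ above $p$. The element $a$ is integral over
$\Z_{(p)}$ and its discriminant is a unit in this ring, so that
$\cO_S\otimes\Z_{(p)}=\Z_{(p)}[a]$. Thus $\varphi\in\Omega_p$ is determined by
$\varphi(a)$, which is one of the $n$ distinct roots $\rho(\sigma_i(a))$ of the
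reduction of the minimal polynomial of $a$. It follows that
$$
\Omega_p=\{\rho\circ\sigma_1,\ldots,\rho\circ\sigma_n\}.
$$
By~\eqref{eq:slope}, two different collisions would give
$\rho(s_{i,j}(y))=\rho(s_{i',j'}(y))$ with $(i,j)\ne(i',j')$, contrary to the choice
of $\cP$.
\end{proof}

\begin{lemma}
\label{lem:contain}
If $\beta$ is as in Lemma~\ref{lem:sieve}, then $\cO_S\subseteq\Lambda(\beta)$.
\end{lemma}

\begin{proof}
The Frobenius automorphism of $\ov\F_p$ acts on $\Omega_p$ and permutes the
collisions of $\beta$ modulo $p$. As there is at most one, we see that
\begin{equation}
\label{eq:rational}
\varphi(\beta)=\psi(\beta)\in\F_p \qquad\text{for any collision } \{\varphi,\psi\}.
\end{equation}

The poles of $\beta$ are exactly the primes in $S$, so $\cO_S$ is the integral
closure of $B=\Z[\beta]$ in $L$. Hence $\cO_S=B[a]$ is a finite $B$-module. Since $B$
has field of fractions $L$, the annihilator $\fa\subseteq B$ of $\cO_S/B$ is nonzero.
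It then contains a nonzero integer and, as $\beta$ is a root of a primitive integer
polynomial, the ring $B/\fa$ is finite.

We claim that each maximal ideal $\fn\supseteq\fa$ contains $\beta-c$ for some
$c\in\Z$. Suppose not, and fix an embedding of the finite field $B/\fn$ into
$\ov\F_p$. The image of $\beta$ is then outside $\F_p$. The ring $\cO_S/\fn\cO_S$ is a
quotient of $\cO_S/p\cO_S$, hence a product of finite fields. So its dimension over
$B/\fn$ equals the number of $\varphi\in\Omega_p$ that extend the map
$B\to\ov\F_p$. By~\eqref{eq:rational}, this number is at most one. Thus
$\cO_S=B+\fn\cO_S$, and Nakayama's lemma shows that the localisation of $\cO_S/B$ at
$\fn$ vanishes. This contradicts $\fn\supseteq\fa$ and proves the claim.

Consequently, $\fa$ contains a product $u$ of factors $\beta-c$ with $c\in\Z$. Each
factor is nonzero and equivalent to $\beta$ as a $1$-tuple. Hence $u\in M(\beta)$,
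and $\cO_S\subseteq u^{-1}B\subseteq\Lambda(\beta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pairs}}

Any pair generating $L$ is equivalent to a pair $(a,b)$ as in
Lemma~\ref{lem:prepare}. Let $\beta$ be given by Lemma~\ref{lem:sieve}. A polynomial
move, followed by Lemmas~\ref{lem:contain} and~\ref{lem:add}, yields
$$
(a,b)\sim(a,\beta)\sim(0,\beta).
$$
So it is enough to show that $(0,\beta)\sim(0,\beta')$ whenever
$L=\Q(\beta)=\Q(\beta')$.

For every integer $N\ge1$ we have
\begin{equation}
\label{eq:scale}
(0,\beta)\sim(N,\beta)\sim(N,N\beta)\sim(0,N\beta).
\end{equation}
We can therefore assume that $\beta,\beta'\in\cO_L$. Let $N$ be a common multiple of
the indices of $\Z[\beta]$ and $\Z[\beta']$ in $\cO_L$. Multiplying the minimal
equation of $\beta$ by $N^n$, we find that $(N\beta)^n\in N\Z[N\beta]$. Since $N\beta$
is a unit of $\Lambda(N\beta)$, this ring contains $1/N$, and so
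$$
\Lambda(N\beta)\supseteq\Z[\beta,1/N]=\cO_L[1/N].
$$
The same holds for $\beta'$. Now Lemma~\ref{lem:add} gives
$$
(0,N\beta)\sim(N\beta',N\beta)\sim(N\beta',0)\sim(0,N\beta'),
$$
and in view of~\eqref{eq:scale} the theorem follows.

\section{Orbits of Groups of Birational Maps}
\label{sec:orbits}

\subsection{Definitions and main results}

A birational map is a \emph{local isomorphism} at a point if it restricts to an
open immersion on a neighbourhood of this point.

\begin{definition}
\label{def:orbit}
Let $G$ be a group of birational maps of a variety $V$ over $k$. A point
$\bfw\in V(k)$ has a \emph{well-defined $G$-orbit} if every element of $G$ is a local
isomorphism at $\bfw$.
\end{definition}

If $f_1,\ldots,f_s$ generate $G$ as a semigroup, this agrees with the notion given
by~\eqref{eq:orbit}. Indeed, if the recursion can always be continued, then each
$\gamma\in G$ is defined at $\bfw$ and $\gamma^{-1}$ is defined at $\gamma(\bfw)$, so
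$\gamma$ is a local isomorphism at $\bfw$. Conversely, if $\gamma$ and $f_i\gamma$ are
local isomorphisms at $\bfw$, then $f_i$ is one at $\gamma(\bfw)$. The condition in
Xie's question, that each element be merely defined at $\bfw$, is weaker, and we
treat both.

For $m\ge2$, let $X_1,\ldots,X_m$ be the coordinates of the standard affine chart
$\A^m\subset\PP^m$. We denote by $\Gamma_m$ the group of birational maps of $\PP^m$,
over the prime field, generated by the permutations of these coordinates and by
$$
X_1\longmapsto X_1+1,\qquad X_1\longmapsto1/X_1,\qquad
\mu\colon X_1\longmapsto X_1X_2,
$$
where the other coordinates are left unchanged. For $\bfw\in\PP^m(k)$, we write
$\F(\bfw)$ for the subfield of $k$ generated by the ratios of its homogeneous
coordinates.

\begin{theorem}
\label{thm:orbits}
Let $k$ be an algebraically closed field and $H$ a subgroup of finite index of
$\Gamma_m$. Let $\bfw\in\PP^m(k)$, and let $r$ be the transcendence degree of
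$\F(\bfw)$ over $\F$.
\begin{enumerate}
\item \label{it:undefined} If $m\ge r+3$, then some element of $H$ is not defined
at $\bfw$.
\item \label{it:noniso} If $m=r+2$, and either $r=0$ or $k$ has positive
characteristic, then some element of $H$ is not a local isomorphism at $\bfw$.
\end{enumerate}
In both cases, $\bfw$ does not have a well-defined $H$-orbit.
\end{theorem}

Taking $r=0$ in~\eqref{it:undefined}, we obtain the answer to Xie's question,
together with its analogue in characteristic zero.

\begin{cor}
\label{cor:Xie}
Let $m\ge3$ and let $k$ be $\ov\F_p$ or $\ov\Q$. There is no point of $\PP^m(k)$ at
which all the elements of a subgroup of finite index of $\Gamma_m$ are defined.
\end{cor}

In the plane, the result takes the following concrete form. Note that the map $g$
in~\eqref{eq:fg} is an automorphism of $\PP^2$, while $f$ is quadratic and fails to
be defined only at the three coordinate points.

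\begin{cor}
\label{cor:two}
Let $k$ be $\ov\F_p$ or $\ov\Q$. Every point of $\PP^2(k)$ is taken to one of the
three points of indeterminacy of $f$ by successively applying the maps $f$ and $g$
of~\eqref{eq:fg} in a suitable order.
\end{cor}

\subsection{Proof of Theorem~\ref{thm:orbits}}

The group $\Gamma_m$ contains the map
$$
(X_1,\ldots,X_m)\longmapsto(1/X_1,X_2/X_1,\ldots,X_m/X_1),
$$
and hence all the permutations of the homogeneous coordinates. One of these
automorphisms takes $\bfw$ to a point of $\A^m(k)$, that is, to an $m$-tuple
generating $\F(\bfw)$. Moreover, every elementary move on a tuple is performed by
an element of $\Gamma_m$ that is a local isomorphism at this tuple.

Under our hypotheses, either $m\ge\delta(\F(\bfw))+2$, or $m=2$ and $\F(\bfw)$ is a
number field. By Theorem~\ref{thm:general} or Theorem~\ref{thm:pairs} respectively,
there is $\gamma\in\Gamma_m$ which is a local isomorphism at $\bfw$ and such that
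$\bfz=\gamma(\bfw)$ is a point of $\A^m(k)$ with at least $m-r-1$ zero coordinates.
We can place these zeros in any positions we wish. Once $\gamma$ is chosen, there is
an integer $e\ge1$ such that
$$
h_j=\gamma^{-1}\mu^{ej}\gamma\in H\qquad\text{for all } j\in\Z,
$$
because $H$ has finite index.

To prove~\eqref{it:undefined}, we arrange that $\bfz=(0,0,z_3,\ldots,z_m)$. Suppose
that $h_{-1}$ is defined at $\bfw$. Then $\phi=h_{-1}\gamma^{-1}$ is defined at
$\bfz$, and $\gamma^{-1}=\phi\mu^e$. The morphism $\mu^e\colon\A^m\to\A^m$ sends the
whole line
$$
\{(c,0,z_3,\ldots,z_m)\mid c\in k\}
$$
to $\bfz$. So $\gamma^{-1}$ is constant on this line, which passes through $\bfz$.
This is impossible, as $\gamma^{-1}$ is a local isomorphism at $\bfz$.

To prove~\eqref{it:noniso}, we arrange that $\bfz$ lies on the hyperplane
$\Pi=\{X_2=0\}$. Suppose that all the $h_j$ are local isomorphisms at $\bfw$. Then
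$\gamma^{-1}\mu^{ej}=h_j\gamma^{-1}$ is a local isomorphism at $\bfz$, and hence at the
generic point of $\Pi$. It therefore takes $\Pi$ to a prime divisor $D_j$ of $\PP^m$,
and
$$
\ord_{D_j}(X_1\circ\gamma)=\ord_\Pi(X_1\circ\mu^{ej})=\ord_\Pi(X_1X_2^{ej})=ej.
$$
But the fixed nonzero rational function $X_1\circ\gamma$ has bounded order along the
prime divisors of $\PP^m$. This contradiction finishes the proof.

\subsection{Proof of Corollary~\ref{cor:two}}

We have $f^3=(1/X,1/Y)$ and $g^2=(1-X,1-Y)$. So $f$ and $g$ have finite order, and
the semigroup $G$ that they generate is a group. By
Theorem~\ref{thm:orbits}\eqref{it:noniso} and the discussion after
Definition~\ref{def:orbit}, it suffices to show that $G\supseteq\Gamma_2$.

For $u\in\F(X)^\times$ and $v\in\F(X)$, put
$$
\mu_u=(X,uY) \qquad\text{and}\qquad \tau_v=(X,Y+v).
$$
Composing from right to left, one checks that $G$ contains
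\begin{gather*}
\alpha=f^3gf^3g^{-1}=(X,\,1-1/Y),\qquad \alpha'=g\alpha g^{-1}=(1-1/X,\,Y),\\
\alpha^{-1}gf=(X,\,Y/X)=\mu_X^{-1}.
\end{gather*}
Conjugating $\mu_X$ by $\alpha'$ and by its inverse, we see that $\mu_u\in G$ for
$u=1-1/X$ and $u=1/(1-X)$. The product of these two functions with $X$ is $-1$, and
so $\mu_{-1}\in G$. Next, the identity
$$
\mu_u\alpha\mu_u\alpha^{-1}=\tau_{u-1}
$$
with $u=1-X$ gives $\tau_{-X}\in G$, whence
$\tau_{-1}=\mu_X^{-1}\tau_{-X}\mu_X\in G$. Finally,
$$
\mu_{-1}\tau_{-1}\alpha=(X,1/Y) \qquad\text{and}\qquad \tau_1\mu_{-1}g=(Y,X).
$$
Thus $G$ contains the exchange of the coordinates and, after conjugating by it, the
other three generators of $\Gamma_2$. All these identities hold in every
characteristic.

\subsection{Points with a well-defined orbit}

The relation between $m$ and $r$ in Theorem~\ref{thm:orbits}\eqref{it:noniso} cannot
be improved, as the following simple observation shows.

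\begin{lemma}
\label{lem:exist}
Let $V$ be a geometrically integral variety of dimension $m\ge1$ over a finitely
generated field $K$, and $G$ a finitely generated group of birational maps of $V$
defined over $K$. If $k$ is an algebraically closed extension of $K$ of
transcendence degree at least $m-1$, then some point of $V(k)$ has a well-defined
$G$-orbit.
\end{lemma}

\begin{proof}
Fix a finite set of generators of $G$, closed under inversion, and a dense open set
$U\subseteq V$ on which all of them are open immersions. Only finitely many points
of the scheme $V\setminus U$ have a residue field of transcendence degree $m-1$ over
$K$. There is thus a bound $D$ for the degrees of the finite extensions of $K$
contained in these residue fields.

Choose a dominant morphism from a dense open subset of $V$ to $\A^1_K$. Its image
misses finitely many points and so, as $K$ is finitely generated, it contains a
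closed point of degree greater than $D$. Let $\xi$ be a generic point of the fibre
over that point. The residue field $K(\xi)$ has transcendence degree $m-1$ over $K$,
and by the choice of $D$ it is not $K$-isomorphic to the residue field of any point
of $V\setminus U$.

Hence the set of points of $V$ whose residue field is $K$-isomorphic to $K(\xi)$ is
contained in $U$, and each generator maps this set into itself. It follows that all
the elements of $G$ are local isomorphisms at $\xi$. Any $K$-embedding of $K(\xi)$
into $k$ gives the required point.
\end{proof}

Combining Lemma~\ref{lem:exist} with Theorem~\ref{thm:orbits}, we obtain the
following.

\begin{cor}
\label{cor:threshold}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item If $k$ has characteristic $p$ and $m\ge2$, then $\PP^m(k)$ contains a point
with a well-defined $\Gamma_m$-orbit if and only if $k$ has transcendence degree at
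least $m-1$ over $\F_p$.
\item In any characteristic, every finitely generated group of birational maps of
every irreducible variety over $k$ admits a $k$-point with a well-defined orbit if
and only if $k$ has infinite transcendence degree over its prime field.
\end{enumerate}
\end{cor}

\section{Final remarks}

The group $\Gamma_2$ over $\ov\Q$ contains the integer translations, and so it has no
nonconstant invariant rational function. Hence the Zariski dense orbit conjecture,
as stated in~\cite[Conjecture~1.1]{Xie2}, becomes false if one map is replaced by
two. What fails is the existence of the orbit, not its density: by
Theorem~\ref{thm:pairs}, the points that can be reached from a given algebraic point
form a Zariski dense set. The conjecture for a single map is not affected.

The restriction $m\ge3$ in Corollary~\ref{cor:Xie} is necessary. Indeed, let $V$ be a
smooth projective surface over $\ov\F_p$ or $\ov\Q$, and $G$ a finitely generated
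group of birational maps of $V$. Over some finite extension $K$ of the prime field,
each generator factors into blow-ups of $K$-points and their inverses. So each
$\gamma\in G$ is a chain of such steps,
$$
V=V_0\dashrightarrow V_1\dashrightarrow\cdots\dashrightarrow V_n=V.
$$
By induction on $i$, the map $V\dashrightarrow V_i$ is resolved by a sequence of
blow-ups of $K$-points $W\to V$. To see this, note that if $V_{i+1}$ is the blow-up of
$V_i$ at $P$, then $W\to V_i$ either factors through $V_{i+1}$ or is an isomorphism
over $P$, and in the latter case we blow up the preimage of $P$. Therefore all the
elements of $G$ are defined at every point outside $V(K)$.

Our results leave some cases undecided. For $m\ge3$, the least transcendence degree
of a point with a well-defined $\Gamma_m$-orbit in characteristic zero is either
$m-2$ or $m-1$. It would be $m-1$ if Theorem~\ref{thm:pairs} extended to
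$(r+2)$-tuples generating a field of transcendence degree $r\ge1$ over $\Q$. The same
two values remain possible, in any characteristic, for the weaker condition in
Xie's question. Finally, the groups $\Gamma_m$ contain the monomial group
$\GL_m(\Z)$ and are far from being abelian. In particular, we do not settle the case
of $\Z^2$, which is singled out in~\cite[\S1.6]{Xie2}.

\begin{thebibliography}{99}

\bibitem{Ame} E. Amerik, \emph{Existence of non-preperiodic algebraic points for a
rational self-map of infinite order}, Math. Res. Lett. \textbf{18} (2011), 251--256.

\bibitem{ABR} E. Amerik, F. Bogomolov and M. Rovinsky, \emph{Remarks on endomorphisms
and rational points}, Compos. Math. \textbf{147} (2011), 1819--1842.

\bibitem{AmCa} E. Amerik and F. Campana, \emph{Fibrations m\'eromorphes sur certaines
vari\'et\'es \`a fibr\'e canonique trivial}, Pure Appl. Math. Q. \textbf{4} (2008),
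509--545.

\bibitem{BGR} J. P. Bell, D. Ghioca and Z. Reichstein, \emph{On a dynamical version of
a theorem of Rosenlicht}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017),
187--204.

\bibitem{CaXi} S. Cantat and J. Xie, \emph{Algebraic actions of discrete groups: the
$p$-adic method}, Acta Math. \textbf{220} (2018), 239--295.

\bibitem{CaKa} P.-E. Caprace and M. Kassabov, \emph{Tame automorphism groups with
property~(T) and alternating quotients}, Trans. Amer. Math. Soc. \textbf{376} (2023),
7983--8021.

\bibitem{Cor} Y. Cornulier, \emph{Sofic profile and computability of Cremona groups},
Michigan Math. J. \textbf{62} (2013), 823--841.

\bibitem{Eke} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem},
Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{Hru} E. Hrushovski, \emph{The elementary theory of the Frobenius
automorphisms}, preprint, arXiv:math/0406514.

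\bibitem{MeSc} A. Medvedev and T. Scanlon, \emph{Invariant varieties for polynomial
dynamical systems}, Ann. of Math. (2) \textbf{179} (2014), 81--177.

\bibitem{MePo} M. Mella and E. Polastri, \emph{Equivalent birational embeddings},
Bull. Lond. Math. Soc. \textbf{41} (2009), 89--93.

\bibitem{Var} Y. Varshavsky, \emph{Intersection of a correspondence with a graph of
Frobenius}, J. Algebraic Geom. \textbf{27} (2018), 1--20.

\bibitem{Xie1} J. Xie, \emph{Remarks on algebraic dynamics in positive characteristic},
J. Reine Angew. Math. \textbf{797} (2023), 117--153; numbering as in arXiv:2107.03559.

\bibitem{Xie2} J. Xie, \emph{The existence of Zariski dense orbits for endomorphisms of
projective surfaces} (with an appendix in collaboration with T. Tucker), J. Amer.
Math. Soc. \textbf{38} (2025), 1--62; numbering as in arXiv:1905.07021.

\bibitem{ZaSa} O. Zariski and P. Samuel, \emph{Commutative algebra}, Vol.~I, Van
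Nostrand, Princeton, 1958.

\end{thebibliography}

\end{document}
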